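\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{Hyperhypersimple and $r$-maximal sets over admissible ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A recursively enumerable set is maximal just in case it is both hyperhypersimple and $r$-maximal. Over an admissible ordinal $\alpha$, sets of these kinds need not exist. Lerman determined in 1974 which $\alpha$ carry a maximal set, but the other two existence problems have remained open. We solve both. There is a hyperhypersimple $\alpha$-r.e.\ set if and only if the $\Sigma_2$ cofinality of $\alpha$ is less than its $\Sigma_2$ projectum, or its $\Sigma_3$ cofinality and $\Sigma_3$ projectum both equal $\omega$. We give a criterion of the same kind for $r$-maximal sets. It shows that $r$-maximal sets, unlike maximal sets, exist over arbitrarily large admissible ordinals.
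\end{abstract}

\maketitle

\section{Introduction}

A basic aim of recursion theory on admissible ordinals is to find out which facts about recursively enumerable sets depend on special features of $\omega$. Many facts about degrees do not. For instance, the Friedberg--Muchnik theorem and the density theorem hold over every admissible ordinal $\alpha$ \cite{SacksSimpson, Shore}. The lattice of $\alpha$-r.e.\ sets is much more sensitive to the choice of $\alpha$. Friedberg \cite{Friedberg} constructed a maximal set over $\omega$, and Kreisel and Sacks \cite{KreiselSacks} constructed one over $\omega_1^{\mathsf{CK}}$. Yet Lerman and Simpson \cite{LermanSimpson} showed that there are none once $\alpha\geq\aleph_1^L$. Lerman \cite{Lerman} then found the exact dividing line: Maximal sets exist just in case the countability of $\alpha$ is witnessed by a double limit of an $\alpha$-recursive function.

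Maximality is the conjunction of two weaker properties, hyperhypersimplicity and $r$-maximality, and each has an existence problem of its own. Chong and Lerman \cite{ChongLerman} studied the first. They obtained both existence and non-existence results; in particular, they described the hyperhypersimple sets over $\aleph_\omega^L$, where there are no maximal sets. Their results did not cover all ordinals. Writing $\mathcal H(\alpha)$ for the class of hyperhypersimple $\alpha$-r.e.\ sets, Chong later summarized the situation as follows:
\begin{quote}
In $\alpha$-recursion theory the existence of hh-simple sets is not an all pervasive phenomenon, and there is as yet no complete characterization of the admissible ordinal $\alpha$ for which $\mathcal H(\alpha)$ is nonempty. (Chong \cite{Chong})
\end{quote}
The study of $r$-maximal sets in this setting goes back to \cite{LermanSimpson}. To our knowledge, neither problem has been solved since, and no $r$-maximal set has been constructed over an uncountable ordinal. The purpose of this paper is to solve both problems for all admissible ordinals.

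We need some definitions in order to state the answers. Throughout, $\Sigma_n$ means $\Sigma_n$-definable over $L_\alpha$ with parameters. A set is \emph{$\alpha$-r.e.} if it is $\Sigma_1$, \emph{$\alpha$-recursive} if it is $\Delta_1$, and \emph{$\alpha$-finite} if it belongs to $L_\alpha$. An \emph{$\alpha$-cardinal} is a cardinal of $L_\alpha$, and $|F|$ is the cardinality of $F$ in $L_\alpha$. We write $\delta^+$ for the least $\alpha$-cardinal above $\delta$, or for $\alpha$ if there is none.

\begin{definition}
The \emph{$\Sigma_n$ projectum} $\rho_n$ is the least $\rho\leq\alpha$ that has a $\Sigma_n$ subset which is not $\alpha$-finite. For a limit ordinal $\beta\leq\alpha$, the \emph{$\Sigma_n$ cofinality} $\cf_n(\beta)$ is the least $\gamma$ such that some total $\Sigma_n$ function maps $\gamma$ cofinally into $\beta$.
\end{definition}

As usual, $\rho_1$ is also written $\alpha^*$. The role of the finite sets in the lattice of $\alpha$-r.e.\ sets is played by the \emph{$\alpha^*$-finite} sets, that is, the $\alpha$-finite sets $F$ with $|F|<\alpha^*$.

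\begin{definition}\label{def:main}
Let $M\subseteq\alpha$ be $\alpha$-r.e.\ and suppose that $C=\alpha\setminus M$ is not $\alpha^*$-finite.
\begin{enumerate}
\item $M$ is \emph{hyperhypersimple} if its $\alpha$-r.e.\ supersets form a Boolean algebra.\footnote{Working modulo $\alpha^*$-finite sets gives the same notion, because every $\alpha$-r.e.\ subset of an $\alpha^*$-finite set is $\alpha$-finite.}
\item $M$ is \emph{$r$-maximal} if, for every $\alpha$-recursive $R$, one of $C\cap R$ and $C\setminus R$ is $\alpha^*$-finite.
\item $M$ is \emph{maximal} if the same holds for every $\alpha$-r.e.\ $R$.
\end{enumerate}
\end{definition}

Our first main theorem is the characterization that Chong's remark calls for.

\begin{theorem*}
There is a hyperhypersimple $\alpha$-r.e.\ set if and only if
\[\cf_2(\alpha)<\rho_2\qquad\text{or}\qquad \cf_3(\alpha)=\rho_3=\omega.\]
\end{theorem*}

The two alternatives correspond to the two familiar sources of examples. The first is a direct generalization of the situation at $\aleph_\omega^L$. When the first fails, the second yields a maximal set. The substance of the theorem is that these examples exhaust the ordinals over which hyperhypersimple sets exist.

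Our second main theorem concerns $r$-maximal sets.

\begin{theorem*}
There is an $r$-maximal $\alpha$-r.e.\ set if and only if all of the following hold:
\begin{enumerate}
\item $\rho_2\leq\cf_2(\alpha)$.
\item $\cf_3(\alpha)=\omega$.
\item Either $\cf_3(\rho_3)=\omega$ or $\rho_3^+<\cf_2(\alpha)$.
\end{enumerate}
\end{theorem*}

Lerman and Simpson use ``bounded'' where Definition \ref{def:main} has ``$\alpha^*$-finite.'' We prove the second theorem under both conventions. Note that its conditions do not force $\alpha$ to be countable. Indeed, they hold for a proper class of cardinals of $L$. Thus there are ordinals with $r$-maximal sets but no hyperhypersimple sets, as well as ordinals with the reverse behavior.

Both non-existence proofs rest on one device. It is known from the work on maximal sets \cite{LermanSimpson, Lerman} that the apparent position of an ordinal in a $\Pi_1$ set changes only finitely often, since it can only decrease. We arrange for each ordinal to learn a long initial segment of the complete $\alpha$-r.e.\ set in the same way, after finitely many wrong guesses. Such a segment is a partial oracle for $\Pi_1$ truth. When $\rho_2\leq\cf_2(\alpha)$, these oracles let the members of a $\Sigma_2$ set divide all diagonalization requirements among themselves. The only information that they lack is a natural number, namely, the number of wrong guesses. This is why $\omega$ appears in both theorems.

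The paper is organized as follows. In \S\ref{sec:prelim} we collect the facts about projecta and cofinalities that we need. In \S\ref{sec:guess} we develop the device just described. In \S\ref{sec:construction} we give a priority construction that produces both maximal and $r$-maximal sets. We prove the first main theorem in \S\ref{sec:hh} and the second in \S\ref{sec:rmax}. Finally, in \S\ref{sec:examples} we work out what the theorems say about particular ordinals.

\section{Projecta and cofinalities}\label{sec:prelim}

For $\alpha=\omega$ both theorems follow from Friedberg's construction. So we fix an admissible $\alpha>\omega$, and we write
\[\lambda=\cf_2(\alpha).\]
From now on ``recursive'' and ``r.e.'' mean $\alpha$-recursive and $\alpha$-r.e. For background see \cite{ChongFriedman, SacksBook}.

We code members of $L_\alpha$ by ordinals through a recursive bijection, and $\langle x,y\rangle$ is G\"odel's pairing function. We fix a standard listing $(W_e)_{e<\alpha}$ of the r.e.\ sets. If $W$ is r.e., then $W_s\subseteq s$ is the $\alpha$-finite part of $W$ enumerated before stage $s$; for $W_e$ we write $W_{e,s}$. By admissibility, each $\alpha$-finite subset of $W$ is contained in some $W_s$, and the $\Sigma_1$ relations are closed under bounded universal quantification. The latter can fail for $\Sigma_2$ and $\Sigma_3$, so we will keep track of such quantifiers.

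Each of $\lambda$ and $\rho_n$ is an infinite $\alpha$-cardinal or is $\alpha$ itself, and $\rho_3\leq\rho_2\leq\alpha^*$. We will use the condensation lemma, together with its consequence that every $\alpha$-finite subset of an infinite $\alpha$-cardinal $\kappa$ lies in $L_{\kappa^+}$. We also need the following results.

\begin{theorem}[Jensen \cite{Jensen}]\label{thm:jensen}
Let $n\geq1$. Every $\Sigma_n$ relation is uniformized by a partial $\Sigma_n$ function. Moreover, $\rho_n$ is the least ordinal that is mapped onto $\alpha$ by a partial $\Sigma_n$ function.
\end{theorem}

The $\Sigma_3$ relations are closed under quantification over a finite initial segment of $\omega$. Hence an $\omega$-sequence that is built by making successive choices subject to a $\Sigma_3$ condition can be taken to be $\Sigma_3$. In particular, if $\cf_3(\beta)=\omega$ then some increasing $\Sigma_3$ sequence of length $\omega$ is cofinal in $\beta$.

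\begin{remark}\label{rem:least}
Let $S(i,y)$ be a $\Pi_1$ relation. Let $y_s(i)$ be the least $y$ such that $S(i,y)$ has not been refuted before stage $s$. This is a recursive function that is non-decreasing in $s$. Suppose that $\exists y\,S(i,y)$, and let $y(i)$ be the least witness. By admissibility there is a least stage $t(i)$ from which on $y_s(i)=y(i)$. Note that the set of triples $\langle i,y(i),t(i)\rangle$ is $\Pi_1$.

If $g$ is a $\Sigma_2$ function, we may apply this to the relation ``$y=\langle x,z\rangle$ and $z$ witnesses $g(i)=x$.'' Then $y(i)\geq g(i)$, and the first coordinate $g_s(i)$ of $y_s(i)$ equals $g(i)$ for all large $s$.
\end{remark}

\begin{lemma}\label{lem:lambda}
The following hold.
\begin{enumerate}
\item Let $S$ be $\Sigma_2$ and let $F$ be $\alpha$-finite with $|F|<\lambda$. If $\forall i\in F\,\exists y\,S(i,y)$, then there is an $\alpha$-finite function $g$ such that $\forall i\in F\,S(i,g(i))$. Hence universal quantification over such sets $F$ preserves $\Sigma_2$, uniformly in $F$.
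\item There is a total recursive $f\colon\alpha\to\lambda$ such that $f^{-1}[\delta]$ is bounded for every $\delta<\lambda$.
\item $\lambda\leq\alpha^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $S$ is $\Pi_1$. In the notation of Remark \ref{rem:least}, $i\mapsto t(i)$ is a $\Sigma_2$ function on $F$, so it is bounded by some $s<\alpha$. Let $g(i)=y_s(i)$. For the last claim, note that $\exists g\,\forall i\in F\,S(i,g(i))$ is $\Sigma_2$.

(2) Apply Remark \ref{rem:least} to a cofinal $\Sigma_2$ function from $\lambda$ to $\alpha$. Then $i\mapsto y(i)$ is also $\Sigma_2$ and cofinal. Given $x$, find the least $\langle i,s\rangle$ such that $i<\lambda$ and $y_s(i)>x$, and let $f(x)=i$. If $f(x)<\delta<\lambda$, then $x<\sup_{i<\delta}y(i)<\alpha$.

(3) Let $\pi$ be a partial recursive map from $\alpha^*$ onto $\alpha$. For $\delta<\alpha^*$ the domain of $\pi\res\delta$ is $\alpha$-finite, so $\pi[\delta]$ is bounded. Uniformizing the $\Pi_1$ relation $\pi[\delta]\subseteq b$ gives a cofinal $\Sigma_2$ function from $\alpha^*$ to $\alpha$.
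\end{proof}

We fix a function $f$ as in (2) for the rest of the paper. Most of our work concerns the case $\rho_2\leq\lambda$. In this case $\alpha$ has a $\Sigma_2$ listing of length $\lambda$, as in Maass's admissible collapse \cite{Maass}.

\begin{lemma}\label{lem:weak}
Suppose that $\rho_2\leq\lambda$.
\begin{enumerate}
\item Let $S$ be $\Sigma_2$ or $\Pi_2$. If $F$ is $\alpha$-finite and $|F|<\rho_2$, then $\{i\in F\mid S(i,p)\}$ is $\alpha$-finite, and it is a $\Sigma_3$ function of $F$ and $p$.
\item There is a total $\Sigma_2$ function $q\colon\lambda\to\alpha$ such that $q^{-1}(e)$ is unbounded in $\lambda$ for every $e<\alpha$.
\item $\cf_3(\alpha)=\omega$ if and only if $\cf_3(\rho_2)=\omega$. In that case $\alpha$ is the union of an increasing $\Sigma_3$ sequence $(E_n)_{n<\omega}$ of $\alpha$-finite sets with $|E_n|<\rho_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set is $\alpha$-finite by the definition of $\rho_2$. It is the unique $G\subseteq F$ such that $\forall i\in G\,S(i,p)$ and $\forall i\in F\setminus G\,\neg S(i,p)$. One of these conditions is $\Pi_2$, and the other is $\Sigma_2$ by Lemma \ref{lem:lambda}(1).

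(2) Let $\pi$ be a partial $\Sigma_2$ map from $\rho_2$ onto $\alpha$. Write $\pi(i)=x$ as $\exists z\,S(i,x,z)$, where $S$ is $\Pi_1$. Let $g\colon\lambda\to\alpha$ be $\Sigma_2$ and cofinal. For $i,j,k<\lambda$, let $q(\langle i,j,k\rangle)=x$ if there is a pair $\langle x,z\rangle<g(j)$ with $S(i,x,z)$. If there is no such pair, which is a $\Sigma_1$ condition on $i$ and $g(j)$, let the value be $0$. Then $q$ is total, $\Sigma_2$, and onto. Its value does not depend on $k$, so its fibers are unbounded.

(3) By (1) and Lemma \ref{lem:lambda}(1), $\pi\res\delta$ is $\alpha$-finite for each $\delta<\rho_2$, and it is a $\Sigma_3$ function of $\delta$. If $(\delta_n)$ is an increasing $\Sigma_3$ sequence cofinal in $\rho_2$, then the sets $E_n=\pi[\delta_n]$ are as required, and their suprema witness $\cf_3(\alpha)=\omega$. Conversely, let $(b_n)$ be $\Sigma_3$ and cofinal in $\alpha$. Choose a $\Sigma_3$ sequence $(\delta_n)$ with $\pi(\delta_n)=b_n$. It is cofinal in $\rho_2$, since $\pi[\delta]$ is bounded for each $\delta<\rho_2$.
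\end{proof}

To construct $r$-maximal sets we will need to cover $\alpha$ by pieces that have few subsets.

\begin{lemma}\label{lem:limit}
If $\cf_3(\rho_3)=\omega$, then $\delta^+<\rho_3$ for every $\delta<\rho_3$.
\end{lemma}
\begin{proof}
Otherwise $\rho_3=\delta^+$ for some infinite $\delta<\rho_3$. Let $(\delta_n)$ be a $\Sigma_3$ sequence of non-zero ordinals cofinal in $\rho_3$. Choosing an $\alpha$-finite map from $\delta$ onto each $\delta_n$, we get a $\Sigma_3$ map from $\omega\times\delta$ onto $\rho_3$. So a partial $\Sigma_3$ function maps $\delta$ onto $\alpha$, contrary to Theorem \ref{thm:jensen}.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $\rho_2\leq\lambda$ and $\cf_3(\alpha)=\omega$, and that either $\cf_3(\rho_3)=\omega$ or $\rho_3^+<\lambda$. Then $\alpha$ is the union of a $\Sigma_3$ sequence $(F_n)_{n<\omega}$ of $\alpha$-finite sets with $|F_n|<\rho_2$ and $|F_n|^+<\lambda$. If $\rho_3=\omega$, then the sets $F_n$ can be taken to be finite.
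\end{lemma}
\begin{proof}
If $\cf_3(\rho_3)=\omega$, let $(\delta_n)$ be an increasing $\Sigma_3$ sequence cofinal in $\rho_3$. Otherwise let $\delta_n=\rho_3$. In either case $\delta_n^+<\lambda$, by Lemma \ref{lem:limit} or by hypothesis.

Let $\pi$ be a partial $\Sigma_3$ map from $\rho_3$ onto $\alpha$. Write $\pi(i)=x$ as $\exists z\,\theta(i,x,z)$, where $\theta$ is $\Pi_2$. Take $(E_n)$ as in Lemma \ref{lem:weak}(3). By Lemma \ref{lem:weak}(1), the set
\[\{(i,x,z)\in E_n^3\mid i<\delta_n\wedge\theta(i,x,z)\}\]
is $\alpha$-finite and is a $\Sigma_3$ function of $n$. Let $F_n$ be its projection to the second coordinate. Then $F_n\subseteq E_n$ and $\bigcup_nF_n=\alpha$. Since $i$ determines $x$, we have $|F_n|\leq\delta_n$.
\end{proof}

\section{Guessing the complete set}\label{sec:guess}

In this section we prove the two lemmas behind our non-existence results. The first shows that true $\Pi_1$ information can be used to distribute requirements. The second shows that such information is available at the cost of finitely many errors.

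We use the regular set theorem of Sacks \cite{SacksRegular} in the following form. There is an r.e.\ set $K$ such that $K\cap m$ is $\alpha$-finite for every $m<\alpha$, and such that for every $\Pi_1$ set $B$ there is an r.e.\ set $\Phi$ with
\[z\in B\iff\exists F,G\in L_\alpha\,\big(\langle z,F,G\rangle\in\Phi\wedge F\subseteq K\wedge G\cap K=\varnothing\big).\]
Fix such a set $K$ and identify it with its characteristic function.

\begin{definition}
A \emph{string} is an $\alpha$-finite function $\tau$ from an ordinal $\lh(\tau)$ to $\{0,1\}$. It is \emph{true} if $\tau=K\res\lh(\tau)$.
\end{definition}

Note that being a true string is a $\Sigma_2$ property. Let $S=\{a\mid\exists z\,\langle a,z\rangle\in B\}$ be a $\Sigma_2$ set, with $B$ and $\Phi$ as above. We say that $\tau$ \emph{certifies} $a\in S$ if $\Phi_{\lh(\tau)}$ contains some $\langle\langle a,z\rangle,F,G\rangle$ with $F\subseteq\tau^{-1}(1)$ and $G\subseteq\tau^{-1}(0)$. This relation is recursive and persists when $\tau$ is extended. Moreover, $a\in S$ if and only if some true string certifies it.

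\begin{lemma}\label{lem:distribute}
Suppose that $\rho_2\leq\lambda$, and let $Y\subseteq\alpha$ be an unbounded $\Sigma_2$ set. There is a total recursive function $\Gamma$ on strings such that, for every $e<\alpha$, the set $\{m\in Y\mid\Gamma(K\res m)=e\}$ is unbounded.
\end{lemma}
\begin{proof}
Let $q$ be as in Lemma \ref{lem:weak}(2). For each string $\tau$ we define an increasing sequence of ordinals $\ell^\tau_\xi\leq\lh(\tau)$. Let $\ell^\tau_0=0$, and take suprema at limits. Let $\ell^\tau_{\xi+1}$ be the least $\ell\leq\lh(\tau)$, if there is one, such that:
\begin{itemize}
\item $\tau\res\ell$ certifies $m\in Y$ for some $m$ with $\ell^\tau_\xi\leq m<\ell$, and
\item $\tau\res\ell$ certifies $q(\xi)=y$ for some $y<\ell$.
\end{itemize}
There is a last $\xi$ for which $\ell^\tau_\xi$ is defined. We call it the \emph{rank} of $\tau$; it is a recursive function of $\tau$. If the rank of $\tau$ is a successor $\xi+1$, let $\Gamma(\tau)$ be the least $y$ such that $\tau$ certifies $q(\xi)=y$. Otherwise let $\Gamma(\tau)=0$.

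The sequence attached to $\tau\res m$ consists of those $\ell^\tau_\xi$ that are at most $m$. So the true strings determine a single sequence $(\ell_\xi)$, and the partial function $\xi\mapsto\ell_\xi$ is $\Sigma_2$. We claim that $\ell_\xi$ is defined for every $\xi<\lambda$. The successor step holds because $Y$ is unbounded and $q$ is total on $\lambda$. At a limit $\xi<\lambda$, the earlier values are bounded in $\alpha$ by the definition of $\lambda$. This proves the claim. Since $\ell_{\xi+1}>q(\xi)$, the sequence $(\ell_\xi)_{\xi<\lambda}$ is cofinal in $\alpha$.

Now suppose that $q(\xi)=e$. There is some $m\in Y$ with $\ell_{\xi+1}\leq m<\ell_{\xi+2}$. The string $K\res m$ has rank $\xi+1$, so $\Gamma(K\res m)=e$. Such $\xi$ are unbounded in $\lambda$, so such $m$ are unbounded in $\alpha$.
\end{proof}

\begin{definition}
A \emph{guessing scheme} is a partial recursive function $(k,x)\mapsto\tau_k(x)$, whose values are strings, with the following property. For every $x<\alpha$ there is a number $k(x)<\omega$ such that $\tau_k(x)$ is defined exactly when $k\leq k(x)$, and $\tau_{k(x)}(x)$ is true.

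Given a guessing scheme, we write
\[w(x)=\lh(\tau_{k(x)}(x))\qquad\text{and}\qquad A_k=\{x\mid k(x)\geq k\}.\]
A set $D\subseteq\alpha$ is \emph{large} if $w[D]$ is unbounded.
\end{definition}

The sets $A_k$ are uniformly r.e., and the relation ``$k(x)=k$ and $w(x)=m$'' is a conjunction of a $\Sigma_1$ and a $\Pi_1$ condition. When $\alpha^*<\alpha$, the complement of a hyperhypersimple set might be bounded. The second part of the next lemma takes care of this possibility.

\begin{lemma}\label{lem:scheme}
The following hold.
\begin{enumerate}
\item There is a guessing scheme whose large sets are exactly the unbounded sets.
\item If $C$ is a $\Pi_1$ subset of $\alpha$ that is not $\alpha$-finite, then there is a guessing scheme for which $C$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be an r.e.\ set. Given $x$, put $s_0=m_0=x$. Given $s_k$ and $m_k$, let $s_{k+1}$ be the least $s>s_k$, if there is one, such that one of the following holds:
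\begin{enumerate}
\item[(i)] $\ot(x\setminus H_s)<\ot(x\setminus H_{s_k})$.
\item[(ii)] $K_s\cap m_k\neq K_{s_k}\cap m_k$.
\end{enumerate}
If (i) holds at $s_{k+1}$, put $m_{k+1}=s_{k+1}$. Otherwise put $m_{k+1}=\min(K_{s_{k+1}}\setminus K_{s_k})$, which is less than $m_k$. Let $\tau_k(x)=K_{s_k}\res m_k$.

The pairs $(\ot(x\setminus H_{s_k}),m_k)$ decrease lexicographically, so there is a last one. The last string is true, since (ii) never applies to it. Thus we have a guessing scheme.

Let $t(x)$ be the last $s_{k+1}$ at which (i) holds, or $x$ if there is none. Then $t(x)\geq x$, and $\ot(x\setminus H_s)$ is constant for $s\geq t(x)$. The ordinal $w(x)$ is either $t(x)$ or a smaller ordinal belonging to $K\setminus K_{t(x)}$. For each $m$ there is a stage $t\geq m$ with $K\cap m\subseteq K_t$, and then $t(x)\geq t$ implies $w(x)\geq m$. So a set is large if and only if the function $t$ is unbounded on it.

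For (1), take $H=\varnothing$, so that $t(x)=x$.

For (2), take $H=\alpha\setminus C$, and suppose toward a contradiction that $t(x)\leq s$ for all $x\in C$. Then $C$ is bounded. Let $\beta<\alpha$ be least such that $C\cap\beta$ is not $\alpha$-finite. If $x\in C\cap\beta$, then $H\cap x$ is $\alpha$-finite, so it is completely enumerated at some stage. Hence $\ot(x\setminus H_s)=\ot(C\cap x)$. This says that the $\xi$th element of $C\cap\beta$ is always the $\xi$th element of $\beta\setminus H_s$. So $C\cap\beta$ is an initial segment of an $\alpha$-finite set, contrary to the choice of $\beta$.
\end{proof}

Applying Lemma \ref{lem:distribute} to $Y=w[D]$, we obtain the statement that we will actually use.

\begin{corollary}\label{cor:distribute}
Suppose that $\rho_2\leq\lambda$. Fix a guessing scheme and a large $\Sigma_2$ set $D$. There is a total recursive $\Gamma$ such that $\{x\in D\mid\Gamma(\tau_{k(x)}(x))=e\}$ is large for every $e<\alpha$. \qed
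\end{corollary}

\section{Constructing cohesive sets}\label{sec:construction}

We now give a version of Friedberg's construction on a tree of height $\omega$ with $\lambda$-fold branching. Each level of the tree deals with a whole family of r.e.\ sets, which may be uncountable.

\begin{definition}
An \emph{array} is an $\alpha$-finite sequence $u$ of indices of r.e.\ sets whose length $\lh(u)$ is less than $\lambda$.
\end{definition}

\begin{theorem}\label{thm:construction}
Suppose that $\rho_2\leq\lambda$ and $\cf_3(\alpha)=\omega$. Let $(u_n)_{n<\omega}$ be a $\Sigma_3$ sequence of arrays. Then there is an unbounded $\Pi_1$ set $C$ such that $C\cap b$ is $\alpha^*$-finite for every $b<\alpha$, and such that for each $n$ one of the following holds:
\begin{enumerate}
\item $C\setminus W_{u_n(v)}$ is bounded for some $v<\lh(u_n)$.
\item $C\cap\bigcup_{v<\lh(u_n)}W_{u_n(v)}$ is bounded.
\end{enumerate}
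\end{theorem}
\begin{proof}
The image under $f$ of a cofinal sequence in $\alpha$ is cofinal in $\lambda$. So, by padding the arrays with indices for $\varnothing$, we may assume that their lengths are cofinal in $\lambda$.

Write $u=u_n$ as $\exists z\,\theta(n,u,z)$, where $\theta$ is $\Pi_2$. Let $q$ be as in Lemma \ref{lem:weak}(2), with the approximation $q_s$ of Remark \ref{rem:least}. Say that $i<\lambda$ is \emph{correct for $n$} if $q(i)$ codes a pair $(u,z)$ such that $\theta(n,u,z)$ and $\lh(u)\leq i$. Since the fibers of $q$ are unbounded, every $n$ has a correct $i$. Since $q$ is total, correctness is a $\Pi_2$ relation. Write it as $\forall y\,\exists z\,P(n,i,y,z)$, where $P$ is recursive.

For $v<i<\lambda$, let $V_{i,v}[s]$ be the union of the sets $W_{u(v),t}$ such that $t\leq s$ and $q_t(i)$ codes a pair whose first coordinate is an array $u$ with $v<\lh(u)$. Let $V_{i,i}[s]=\alpha$. Let $V_{i,v}=\bigcup_sV_{i,v}[s]$. If $i$ is correct for $n$, then:
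\begin{itemize}
\item for $v<\lh(u_n)$, the set $V_{i,v}$ is the union of $W_{u_n(v)}$ and a bounded set;
\item for $\lh(u_n)\leq v<i$, the set $V_{i,v}$ is bounded.
\end{itemize}

\emph{The tree.} An \emph{outcome} is a pair $(i,v)$ with $v\leq i<\lambda$. We order outcomes lexicographically, so the predecessors of an outcome form an $\alpha$-finite set of size less than $\lambda$. A \emph{node} is a finite sequence of outcomes. A node $\nu$ is \emph{left of} $\sigma$, and $\sigma$ is \emph{right of} $\nu$, if the two disagree somewhere and $\nu$ has the smaller outcome at the first disagreement. Let $V_\sigma[s]$ be the intersection of the sets $V_{i,v}[s]$ for $(i,v)$ occurring in $\sigma$, and define $V_\sigma$ likewise. For the root these sets are $\alpha$.

The \emph{weight} of $\sigma$ is the maximum of its length and the first coordinates of its outcomes. We say that $\sigma$ is \emph{awake} at stage $s$ if its weight is less than $f(s)$, and \emph{asleep} otherwise. Each node is awake at all sufficiently late stages. On the other hand, the nodes that are awake at a given stage form an $\alpha$-finite set of size less than $\lambda$.

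\emph{The construction.} A node other than the root may appoint an ordinal as its \emph{follower}. It keeps this follower until the follower is cancelled. Different nodes may have the same follower. An ordinal $x$ is \emph{available} at stage $s$ if $x=s$ or if $x$ is the follower of some node at the beginning of stage $s$. Let
\[r_s(\sigma)=\sup\{t+1\mid t<s\text{ and $\sigma$ acted or was asleep at stage $t$}\}.\]
The root acts at every stage. If $\nu$ has length $n$, then $\sigma=\nu\cat(i,v)$ \emph{acts} at stage $s$ if all of the following hold:
\begin{enumerate}
\item[(a)] $\sigma$ is awake and $\nu$ acts at stage $s$.
\item[(b)] $\forall y<r_s(\sigma)\,\exists z<s\,P(n,i,y,z)$.
\item[(c)] Some available $x\geq r_s(\sigma)$ belongs to $V_\sigma[s]$.
\end{enumerate}
If $\sigma$ acts and has no follower, then it appoints the least $x$ as in (c). At the end of stage $s$ we cancel the follower of every node that is asleep or is right of a node that acted at stage $s$. This is a $\Sigma_1$ recursion, so the set
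\[C=\{x\mid x\text{ is available at every stage }s\geq x\}\]
is $\Pi_1$.

\emph{The verification.} Only available ordinals are appointed. By induction, an ordinal $x$ that is available at stage $s$ satisfies $x\leq s$ and was available at all stages in $[x,s]$. So a follower that is never cancelled belongs to $C$.

Each member of $C\cap b$ is, at the end of stage $b$, the follower of a node that is awake at stage $b$. Thus $C\cap b$ is a $\Pi_1$ subset of an $\alpha$-finite set of size less than $\lambda$. Since $\lambda\leq\alpha^*$, it is $\alpha^*$-finite.

Next we define nodes $\sigma_0\subset\sigma_1\subset\cdots$ that act unboundedly often, starting with the root. Given $\sigma_n$, take $i$ correct for $n$ and put $\sigma=\sigma_n\cat(i,i)$. Suppose that $\sigma$ acts only boundedly often. Then $r_s(\sigma)$ has a final value $r$. By admissibility, (b) holds for $\sigma$ at all late stages. At a late stage at which $\sigma_n$ acts, some available $x\geq r$ lies in $V_{\sigma_n}[s]=V_\sigma[s]$. Indeed, if $n=0$ we may take $x=s$, and otherwise we use (c) for $\sigma_n$ and the fact that $r_s(\sigma_n)$ tends to $\alpha$. So $\sigma$ acts at such a stage, which is a contradiction. We may therefore let
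\[\sigma_{n+1}=\sigma_n\cat(i_n,v_n)\]
be the leftmost immediate successor of $\sigma_n$ that acts unboundedly often. By (b), $i_n$ is correct for $n$. In particular, the ordinals $i_n$ are cofinal in $\lambda$.

If a node left of $\sigma_{n+1}$ acts, then so does some $\sigma_j\cat o$ with $j\leq n$ and $o<(i_j,v_j)$. The latter nodes form an $\alpha$-finite set of size less than $\lambda$, and each of them acts only boundedly often. So Lemma \ref{lem:lambda}(1) gives a stage $s_n$ from which on no node left of $\sigma_{n+1}$ acts. We may assume that $\sigma_{n+1}$ is awake from stage $s_n$ on. From then on no follower of $\sigma_1,\dots,\sigma_{n+1}$ is cancelled. Hence each $\sigma_j$ with $j\geq1$ has a permanent follower $x_j\in C$.

Given $b<\alpha$, choose $n$ with $i_n\geq f(b)$. Then $\sigma_{n+1}$ is asleep at stage $b$. So it appoints its permanent follower after stage $b$, and $x_{n+1}>b$ by (c). Thus $C$ is unbounded.

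We claim that $C\setminus V_{\sigma_{n+1}}$ is bounded. Suppose that $x\in C$, that $x\geq s_n$, and that $x\notin\{x_1,\dots,x_n\}$. Choose a stage $s\geq x$ at which $\sigma_{n+1}$ acts and by which $\sigma_1,\dots,\sigma_n$ have appointed their permanent followers. At the end of stage $s$, the ordinal $x$ is the follower of some node $\nu$. This node is not right of $\sigma_{n+1}$, since its follower was not cancelled. It is not left of $\sigma_{n+1}$, since such nodes only appoint ordinals below $s_n$. Nor is it one of $\sigma_1,\dots,\sigma_n$. So $\nu$ extends $\sigma_{n+1}$, and $x\in V_\nu\subseteq V_{\sigma_{n+1}}$. This proves the claim.

Finally, fix $n$. If $v_n<i_n$, then $V_{i_n,v_n}$ is unbounded by the claim. So $v_n<\lh(u_n)$, and (1) holds.

Suppose instead that $v_n=i_n$. Let $v<\lh(u_n)$ and put $\nu=\sigma_n\cat(i_n,v)$. This node is left of $\sigma_{n+1}$ and has the same weight. So from stage $s_n$ on it is awake and does not act, and $r_s(\nu)\leq s_n$ for all $s$. If some $x\geq s_n$ belonged to $C\cap V_{\sigma_n}\cap W_{u_n(v)}$, then $\nu$ would act at every sufficiently late stage at which $\sigma_n$ acts. So there is no such $x$. Since $s_n$ does not depend on $v$ and $C\setminus V_{\sigma_n}$ is bounded, (2) holds.
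\end{proof}

\section{Hyperhypersimple sets}\label{sec:hh}

It is convenient to phrase hyperhypersimplicity in terms of complements.

\begin{definition}
An index $e$ \emph{complements} the r.e.\ set $W$ \emph{on} $D$ if $W_e\cap D=D\setminus W$. A $\Pi_1$ set $C$ is \emph{Boolean} if every r.e.\ set is complemented on $C$ by some index.
\end{definition}

Thus an r.e.\ set is hyperhypersimple just in case its complement is Boolean and not $\alpha^*$-finite. Note that maximal sets are hyperhypersimple: If one of $C\cap W$ and $C\setminus W$ is $\alpha$-finite, then $W$ is complemented on $C$. Note also that if $D$ is a Boolean combination of r.e.\ sets, then ``$e$ complements $W$ on $D$'' is $\Pi_2$, uniformly in all the indices involved.

We begin with the two existence results. The first follows the example of $\aleph_\omega^L$ in \cite{ChongLerman}, and the second is a form of the existence half of Lerman's theorem \cite{Lerman}.

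\begin{proposition}\label{prop:short}
If $\lambda<\rho_2$, then there is a hyperhypersimple set with unbounded complement.
\end{proposition}
\begin{proof}
Apply Remark \ref{rem:least} to a cofinal $\Sigma_2$ function from $\lambda$ to $\alpha$, and let $c_i=\langle i,y(i),t(i)\rangle$. Then $C=\{c_i\mid i<\lambda\}$ is $\Pi_1$ and unbounded. If $W$ is r.e., then $X=\{i<\lambda\mid c_i\in W\}$ is $\Sigma_2$, and hence $\alpha$-finite. Any index for $\{\langle i,y,t\rangle\mid i\notin X\}$ complements $W$ on $C$.
\end{proof}

\begin{proposition}\label{prop:maximal}
If $\rho_2\leq\lambda$ and $\cf_3(\alpha)=\rho_3=\omega$, then there is a maximal set with unbounded complement.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cover}, $\alpha$ is the union of a $\Sigma_3$ sequence of finite sets. So there is a $\Sigma_3$ sequence $(e_n)_{n<\omega}$ that lists all indices. Apply Theorem \ref{thm:construction} to the arrays $(e_n)$ of length one. For every r.e.\ set $W$, one of $C\cap W$ and $C\setminus W$ is contained in some $\alpha^*$-finite set $C\cap b$. Being a $\Sigma_1$ or $\Pi_1$ subset of $C\cap b$, it is itself $\alpha^*$-finite.
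\end{proof}

We turn to the converse. \emph{For the next three lemmas, assume that $\rho_2\leq\lambda$ and that $C$ is a Boolean $\Pi_1$ set that is not $\alpha^*$-finite.}

The set $C$ is not $\alpha$-finite. Otherwise $|C|\geq\alpha^*$, so $C$ would have an r.e.\ subset that is not $\alpha$-finite, and such a subset could not be complemented on $C$. By Lemma \ref{lem:scheme}(2), we may fix a guessing scheme for which $C$ is large. The first step is a diagonal argument of the kind used by Lachlan \cite{Lachlan} over $\omega$.

\begin{lemma}\label{lem:diagonal}
If $D\subseteq C$ is a large $\Sigma_2$ set, then no partial recursive function agrees with $x\mapsto k(x)$ on $D$.
\end{lemma}
\begin{proof}
Suppose that $g$ is such a function. Take $\Gamma$ as in Corollary \ref{cor:distribute}, and let $\psi(x)=\Gamma(\tau_{g(x)}(x))$. Then $\psi$ is partial recursive and maps $D$ onto $\alpha$. Let
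\[W=\{x\mid\psi(x)\text{ is defined and }x\in W_{\psi(x)}\},\]
and let $e$ complement $W$ on $C$. Choose $x\in D$ with $\psi(x)=e$. Then $x\in W$ if and only if $x\in W_e$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:hhcf}
$\cf_3(\alpha)=\omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:diagonal}, none of the sets $\{x\in C\mid k(x)=k\}$ is large. So for each $k<\omega$ there is some $b$ such that $w(x)<b$ for all $x\in C$ with $k(x)=k$. This relation between $k$ and $b$ is $\Pi_2$. Since $C$ is large, any $\Sigma_3$ function that uniformizes it is cofinal in $\alpha$.
\end{proof}

Fix an increasing $\Sigma_3$ sequence $(b_n)$ cofinal in $\alpha$, and fix $(E_n)$ as in Lemma \ref{lem:weak}(3).

\begin{lemma}\label{lem:pieces}
If $\rho_3>\omega$, then there are pairwise disjoint, uniformly r.e.\ sets $X_i$, for $i<\omega$, such that each $C\cap X_i$ is large.
\end{lemma}
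\begin{proof}
Apply Corollary \ref{cor:distribute} to $C$, and for $a<\alpha$ let
\[U_a=\{x\mid\Gamma(\tau_k(x))=a\text{ for some }k\leq k(x)\}.\]
These sets are uniformly r.e., and each $C\cap U_a$ is large. Moreover, each ordinal belongs to only finitely many of them.

By Lemma \ref{lem:weak}(1), the set
\[G_n=\{(a,e)\in E_n^2\mid e\text{ complements }U_a\text{ on }C\}\]
is $\alpha$-finite and is a $\Sigma_3$ function of $n$. Let $Z_n$ be its projection to the first coordinate. Since $C$ is Boolean, $\bigcup_nZ_n=\alpha$. If every $Z_n$ were finite, then sending $(n,j)$ to the $j$th element of $Z_n$ would give a partial $\Sigma_3$ map from $\omega\times\omega$ onto $\alpha$. As $\rho_3>\omega$, some $Z_n$ is infinite. So there is an $\alpha$-finite sequence $(a_j,e_j)_{j<\omega}$ such that the $a_j$ are distinct and $e_j$ complements $U_{a_j}$ on $C$.

Define a partial recursive function $g$ as follows. Given $x$, wait for the first stage by which $x$ has appeared in $U_{a_j}\cup W_{e_j}$ for every $j<\omega$. Let $g(x)$ be the largest $j$ such that $x$ has appeared in $U_{a_j}$ by then, or $0$ if there is none. By admissibility, $g$ is defined on all of $C$. If $x\in C\cap U_{a_j}$, then $g(x)\geq j$.

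Since each $C\cap U_{a_j}$ is large, we can choose a $\Sigma_3$ sequence $j_0<j_1<\cdots$ such that for each $n$ there is some $x\in C$ with $g(x)=j_n$ and $w(x)>b_n$. This sequence is $\alpha$-finite because $\rho_3>\omega$. Let
\[X_i=\{x\mid g(x)=j_{\langle i,l\rangle}\text{ for some }l<\omega\}.\qedhere\]
\end{proof}

We can now prove the first main theorem. The idea is to defeat all the indices in $E_i$ on the $i$th piece of $C$. A natural number specifies an r.e.\ set that does this, so a single real suffices to defeat all indices at once.

\begin{theorem}\label{thm:hh}
There is a hyperhypersimple set if and only if $\lambda<\rho_2$ or $\cf_3(\alpha)=\rho_3=\omega$.
\end{theorem}
\begin{proof}
The right-to-left direction follows from Propositions \ref{prop:short} and \ref{prop:maximal}.

For the other direction, suppose that $\rho_2\leq\lambda$ and that $C$ is the complement of a hyperhypersimple set. We keep the notation introduced above. By Lemma \ref{lem:hhcf}, $\cf_3(\alpha)=\omega$. Suppose toward a contradiction that $\rho_3>\omega$. Take the sets $X_i$ from Lemma \ref{lem:pieces}, and put $D_i=C\cap X_i$. Since $\rho_2\geq\rho_3>\omega$, Lemma \ref{lem:weak}(1) shows that
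\[B_i=\{(k,e)\in\omega\times E_i\mid e\text{ complements }A_k\text{ on }D_i\}\]
is $\alpha$-finite and is a $\Sigma_3$ function of $i$.

We claim that for each $i$ some $k<\omega$ is not a first coordinate of any member of $B_i$. Otherwise there is an $\alpha$-finite sequence $(e_k)_{k<\omega}$ such that $e_k$ complements $A_k$ on $D_i$. For $x\in D_i$, the number $k(x)$ is then the unique $k$ such that $x\in A_k\cap W_{e_{k+1}}$. This contradicts Lemma \ref{lem:diagonal}.

Let $k_i$ be the least such $k$. The sequence $(k_i)_{i<\omega}$ is $\Sigma_3$, so it is $\alpha$-finite. Hence
\[W=\bigcup_{i<\omega}(X_i\cap A_{k_i})\]
is r.e. Let $e$ complement $W$ on $C$, and choose $i$ with $e\in E_i$. Since the sets $X_i$ are pairwise disjoint, $W$ agrees with $A_{k_i}$ on $D_i$. So $(k_i,e)\in B_i$, contrary to the choice of $k_i$.
\end{proof}

\section{$r$-maximal sets}\label{sec:rmax}

In this section we prove the second main theorem. We treat unbounded complements first, and then show that bounded complements contribute no further ordinals.

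\begin{definition}
An unbounded set $C\subseteq\alpha$ is \emph{$r$-cohesive} if, for every recursive $R$, one of $C\cap R$ and $C\setminus R$ is bounded.
\end{definition}

\begin{proposition}\label{prop:rexist}
Suppose that $\rho_2\leq\lambda$ and $\cf_3(\alpha)=\omega$, and that either $\cf_3(\rho_3)=\omega$ or $\rho_3^+<\lambda$. Then there is an $r$-maximal set whose complement is $r$-cohesive.
\end{proposition}
\begin{proof}
Take $(F_n)$ as in Lemma \ref{lem:cover}. Let $T_n$ be the set of all $e=\langle e_0,e_1\rangle\in F_n$ such that $W_{e_1}=\alpha\setminus W_{e_0}$. By Lemma \ref{lem:weak}(1), $T_n$ is $\alpha$-finite and is a $\Sigma_3$ function of $n$. For each $\alpha$-finite $g\colon T_n\to\{0,1\}$, let
\[R_g=\bigcap_{e\in T_n}W_{e_{g(e)}}.\]
By admissibility, these sets are r.e.\ uniformly in $g$, and they cover $\alpha$. Since $|T_n|^+<\lambda$, some $\alpha$-finite sequence of length less than $\lambda$ lists all such $g$. That a sequence lists them all is a $\Pi_1$ condition. So there is a $\Sigma_3$ sequence of arrays $u_n$ such that $u_n$ lists indices for exactly the sets $R_g$ with $g\colon T_n\to\{0,1\}$.

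Let $C$ be given by Theorem \ref{thm:construction}. Since $C$ is unbounded, alternative (2) of that theorem never holds. So for each $n$ some tail of $C$ is contained in a single $R_g$. Every recursive set $R$ is $W_{e_0}$ for some $e\in\bigcup_nT_n$. Hence one of $C\cap R$ and $C\setminus R$ is bounded. That set is $\alpha^*$-finite, because each $C\cap b$ is.
\end{proof}

We prove the necessity of the three conditions in turn. For two of them we use Bernstein's familiar splitting argument inside $L_\alpha$. Say that $S$ \emph{splits} $G$ if $G\cap S$ and $G\setminus S$ are both non-empty.

\begin{lemma}\label{lem:split}
Let $\kappa$ be an infinite $\alpha$-cardinal, and let $(G_i)_{i<\kappa}$ be an $\alpha$-finite sequence of subsets of $\kappa$ with $|G_i|=\kappa$. Then some $\alpha$-finite $S\subseteq\kappa$ splits every $G_i$.
\end{lemma}
\begin{proof}
By $\Sigma_1$ recursion on $i<\kappa$, choose the least two elements of $G_i$ that have not been chosen before. Let $S$ consist of the smaller element of each pair.
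\end{proof}

\begin{lemma}\label{lem:r1}
If there is an $r$-cohesive $\Pi_1$ set, then $\rho_2\leq\lambda$.
\end{lemma}
\begin{proof}
Let $C$ be such a set, and suppose that $\lambda<\rho_2$. Let $g\colon\lambda\to\alpha$ be $\Sigma_2$ and cofinal, and put $G_i=f[C\setminus g(i)]$. The relation $j\in G_i$ is a $\Sigma_2$ subset of $\lambda\times\lambda$, so the sequence $(G_i)_{i<\lambda}$ is $\alpha$-finite. If $|G_i|<\lambda$, then $f^{-1}[G_i]$ is bounded by Lemma \ref{lem:lambda}(1), although it contains a tail of $C$. So $|G_i|=\lambda$ for every $i$. Take $S$ as in Lemma \ref{lem:split}. Then the recursive set $f^{-1}[S]$ splits every tail of $C$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:r2}
If there is an $r$-cohesive $\Pi_1$ set, then $\cf_3(\alpha)=\omega$.
\end{lemma}
\begin{proof}
Let $C$ be such a set. Fix the guessing scheme of Lemma \ref{lem:scheme}(1), and let $C^k=\{x\in C\mid k(x)=k\}$. It suffices to show that every $C^k$ is bounded, for then uniformizing the $\Pi_2$ relation $C^k\subseteq b$ gives a cofinal $\Sigma_3$ function from $\omega$ to $\alpha$.

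Suppose that $k$ is least such that $C^k$ is unbounded. Then there is some $b$ with $C\setminus b\subseteq A_k$. By Lemma \ref{lem:r1}, we may take $\Gamma$ as in Corollary \ref{cor:distribute} for $D=C^k$. Define a function $c$ as follows. If $x<b$, let $c(x)=0$. If $x\geq b$, wait for the first stage by which $x$ has appeared in $A_k$ or in $\alpha\setminus C$. If it has then appeared in $A_k$, let $c(x)=\Gamma(\tau_k(x))$; otherwise let $c(x)=0$.

The function $c$ is total and recursive. On $C^k\setminus b$ it agrees with $\Gamma(\tau_{k(x)}(x))$. So it takes each of the values $0$ and $1$ on an unbounded subset of $C$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:r3}
If there is an $r$-cohesive $\Pi_1$ set, then either $\cf_3(\rho_3)=\omega$ or $\rho_3^+<\lambda$.
\end{lemma}
\begin{proof}
Let $C$ be such a set, put $\kappa=\rho_3$, and suppose that $\cf_3(\kappa)>\omega$ and $\lambda\leq\kappa^+$. By Lemmas \ref{lem:r1}, \ref{lem:r2}, and \ref{lem:weak}(3), we have $\rho_2\leq\lambda$ and $\cf_3(\rho_2)=\omega$. Thus $\kappa<\rho_2$, and so $\rho_2=\lambda=\kappa^+$.

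Since all $\alpha$-finite subsets of $\kappa$ lie in $L_\lambda$, there is a recursive listing $(Y_\eta)_{\eta<\lambda}$ of those that have order type $\kappa$. For each $\xi<\lambda$ we have $|\xi+1|\leq\kappa$. So, by Lemma \ref{lem:split}, some $\alpha$-finite $S_\xi\subseteq\kappa$ splits $Y_\eta$ for all $\eta\leq\xi$. We can find such a set recursively in $\xi$. For $i<\kappa$, let
\[R_i=\{x\mid i\in S_{f(x)}\}.\]
These sets are uniformly recursive. Let $(b_n)$ be a $\Sigma_3$ sequence cofinal in $\alpha$, and let
\[J_{2n}=\{i<\kappa\mid C\setminus b_n\subseteq R_i\},\qquad J_{2n+1}=\{i<\kappa\mid (C\setminus b_n)\cap R_i=\varnothing\}.\]
By Lemma \ref{lem:weak}(1), this is a $\Sigma_3$ sequence of $\alpha$-finite sets. Its union is $\kappa$, because $C$ is $r$-cohesive.

If $x\in C\setminus b_n$, then $S_{f(x)}$ splits neither $J_{2n}$ nor $J_{2n+1}$. But $f[C\setminus b_n]$ is cofinal in $\lambda$. So neither of these sets is among the $Y_\eta$. That is, every $J_n$ has order type less than $\kappa$. Since $\cf_3(\kappa)>\omega$, these order types are bounded by some infinite $\mu<\kappa$. Sending $(n,\xi)$ to the $\xi$th element of $J_n$ gives a partial $\Sigma_3$ map from $\omega\times\mu$ onto $\kappa$. So a partial $\Sigma_3$ function maps $\mu$ onto $\alpha$, contrary to $\mu<\rho_3$.
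\end{proof}

It remains to consider $r$-maximal sets with bounded complement. Such a set gives rise to a recursive ultrafilter. We analyze these by a local version of Scott's proof \cite{Scott} that there is no measurable cardinal in $L$.

\begin{lemma}\label{lem:scott}
Suppose that $\alpha^*>\omega$ and $\beta<\alpha$. Let $\mathcal U$ be a recursive non-principal ultrafilter on the $\alpha$-finite subsets of $\beta$. Then there is an $\alpha$-finite $\omega$-sequence of members of $\mathcal U$ whose intersection is not in $\mathcal U$.
\end{lemma}
\begin{proof}
Suppose not. Let $h$ be the parameter-free $\Sigma_1$ Skolem function of $L_\alpha$ \cite{Jensen}. Let $p$ code $\beta$ together with the parameters in a $\Sigma_1$ definition of $\mathcal U$, and let
\[X=\{h(n,p)\mid n<\omega\text{ and }h(n,p)\text{ is defined}\}\prec_{\Sigma_1}L_\alpha.\]
Since $\alpha^*>\omega$, the partial function $n\mapsto h(n,p)$ is $\alpha$-finite. So $\mathcal U\cap X$ is $\alpha$-finite and countable in $L_\alpha$, and we may pick $x\in\bigcap(\mathcal U\cap X)$. Note that $x\notin X$, since $\mathcal U$ is non-principal. Let
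\[Y=\{g(x)\mid g\in X\text{ is a function with domain }\beta\}.\]
Then $X\cup\{x\}\subseteq Y$.

If $\xi\in X$ is a limit ordinal, then $Y\cap L_\xi\prec L_\xi$. Indeed, $X$ is closed under composing functions with the definable Skolem functions of $L_\xi$. Moreover, $Y$ is the union of these sets $Y\cap L_\xi$. It follows that $Y\prec_{\Sigma_0}L_\alpha$, and hence that $X\prec_{\Sigma_1}Y$. By condensation, $X$ and $Y$ collapse to levels $L_\gamma$ and $L_{\gamma'}$, where $\gamma\leq\gamma'$. The inclusion of $X$ in $Y$ becomes a $\Sigma_1$-elementary map $j\colon L_\gamma\to L_{\gamma'}$ that is not onto.

Every subset of $\omega$ that belongs to $Y$ belongs to $X$. For if $g\in X$ and $g(x)\subseteq\omega$, then
\[g(x)=\big\{n\mid\{y<\beta\mid n\in g(y)\}\in\mathcal U\big\},\]
and by admissibility this set is $\Sigma_1$-definable from $g$ and $p$. Thus $L_\gamma$ and $L_{\gamma'}$ contain the same subsets of $\omega$.

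The definition of $h$ also gives a $\Sigma_1$ Skolem function $\bar h$ for $L_\gamma$. Call $a\in L_\gamma$ a \emph{generator} if every member of $L_\gamma$ has the form $\bar h(n,a)$. The collapse of $p$ is a generator. Let $a$ be the $<_L$-least generator. The set of all $n$ for which $n\in\bar h(n,a)$ fails is definable over $L_\gamma$ but is not a member of $L_\gamma$. Hence $\gamma'=\gamma$.

So $j(a)=\bar h(n,a)$ for some $n$. We have $a\leq_Lj(a)$, because $j$ preserves the well-order $<_L$. Suppose that $a<_Lj(a)$. Then $L_\gamma$ satisfies $\exists a'<_Lj(a)\ \big(j(a)=\bar h(n,a')\big)$. By $\Sigma_1$-elementarity, there is some $a'<_La$ with $a=\bar h(n,a')$. Such an $a'$ is a generator, contrary to the choice of $a$. So $j(a)=a$. But then $j$ is the identity on $L_\gamma$, although it is not onto.
\end{proof}

\begin{proposition}\label{prop:bounded}
If there is an $r$-maximal set with bounded complement, then $\rho_2=\omega$.
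\end{proposition}
\begin{proof}
Let $M$ be $r$-maximal, with $C=\alpha\setminus M\subseteq\beta<\alpha$. The set $C$ is not $\alpha$-finite, since otherwise it could be divided into two $\alpha$-finite sets of size $|C|\geq\alpha^*$. Let $\mathcal U$ consist of the $\alpha$-finite $X\subseteq\beta$ such that $C\setminus X$ is $\alpha^*$-finite. This is a non-principal ultrafilter. Note that $X\in\mathcal U$ if and only if $\beta\setminus(X\cup F)\subseteq M$ for some $\alpha^*$-finite $F$. So $\mathcal U$ is r.e. Being an ultrafilter, it is recursive.

Suppose that $\rho_2>\omega$. By Lemma \ref{lem:scott}, there is an $\alpha$-finite partition $(N_n)_{n<\omega}$ of $\beta$ into sets that are not in $\mathcal U$. Each $C\cap N_n$ is $\alpha$-finite, so there is a least stage $s(n)$ such that $M\cap N_n\subseteq M_{s(n)}$. The function $s$ is $\Sigma_2$. For $\alpha$-finite $a\subseteq\omega$, the set $C\cap\bigcup_{n\in a}N_n$ is $\alpha$-finite if and only if $s$ is bounded on $a$. In particular, $s$ is unbounded.

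The set $\{n\mid\forall m<n\ s(m)<s(n)\}$ is infinite and $\Sigma_2$, and hence $\alpha$-finite. Divide it into two infinite $\alpha$-finite sets $a_0$ and $a_1$. Then $s$ is unbounded both on $a_0$ and on $\omega\setminus a_0$. So the recursive set $\bigcup_{n\in a_0}N_n$ divides $C$ into two parts, neither of which is $\alpha$-finite. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:rmax}
The following are equivalent:
\begin{enumerate}
\item There is an $r$-maximal set.
\item There is an r.e.\ set whose complement is $r$-cohesive.
\item $\rho_2\leq\lambda$ and $\cf_3(\alpha)=\omega$, and either $\cf_3(\rho_3)=\omega$ or $\rho_3^+<\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:rexist}, (3) implies (1) and (2). By Lemmas \ref{lem:r1}, \ref{lem:r2}, and \ref{lem:r3}, (2) implies (3). Now assume (1), and let $C$ be the complement of an $r$-maximal set. If $C$ is unbounded, then it is $r$-cohesive, and (2) holds. If $C$ is bounded, then $\rho_2=\rho_3=\omega$ by Proposition \ref{prop:bounded}. So $\rho_2\leq\lambda$, and $\cf_3(\alpha)=\omega$ by Lemma \ref{lem:weak}(3). Thus (3) holds.
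\end{proof}

\section{Particular ordinals}\label{sec:examples}

We close by comparing the two theorems and applying them to some concrete cases. First, they fit together to give a form of Lerman's criterion.

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item There is a maximal set.
\item There is a hyperhypersimple set, and there is an $r$-maximal set.
\item $\rho_2\leq\lambda$ and $\cf_3(\alpha)=\rho_3=\omega$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2). If (2) holds, then $\rho_2\leq\lambda$ by Theorem \ref{thm:rmax}, so (3) holds by Theorem \ref{thm:hh}. Finally, (3) implies (1) by Proposition \ref{prop:maximal}.
\end{proof}

If $\alpha$ is a cardinal of $L$, then $\rho_n=\alpha$ for all $n$. So the theorems take an especially simple form.

\begin{corollary}\label{cor:cardinals}
Let $\alpha>\omega$ be a cardinal of $L$.
\begin{enumerate}
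\item There is a hyperhypersimple set if and only if $\cf_2(\alpha)<\alpha$.
\item There is an $r$-maximal set if and only if $\cf_2(\alpha)=\alpha$ and $\cf_3(\alpha)=\omega$. \qed
\end{enumerate}
\end{corollary}

Thus $\omega_1^{\mathsf{CK}}$ carries sets of both kinds, $\aleph_1^L$ carries neither, and $\aleph_\omega^L$ carries only hyperhypersimple sets. The fourth possibility also occurs.

\begin{theorem}\label{thm:example}
There are arbitrarily large cardinals $\alpha$ of $L$ over which there is an $r$-maximal set but no hyperhypersimple set.
\end{theorem}
\begin{proof}
By the reflection theorem, there is a proper class of $L$-cardinals $\kappa$ such that $L_\kappa\prec_{\Sigma_2}L$. Let $\kappa_0<\kappa_1<\cdots$ be consecutive members of this class, and let $\alpha=\sup_{n<\omega}\kappa_n$. Then $\alpha$ is a cardinal of $L$, and $L_{\kappa_n}\prec_{\Sigma_2}L_\alpha\prec_{\Sigma_2}L$.

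A $\Sigma_2$ function whose domain and parameters lie in $L_{\kappa_n}$ takes its values in $L_{\kappa_n}$. So $\cf_2(\alpha)=\alpha$. The ordinals $\kappa_n$ are exactly the $\alpha$-cardinals $\kappa\geq\kappa_0$ with $L_\kappa\prec_{\Sigma_2}L_\alpha$. This is a $\Pi_2$ condition on $\kappa$, so some increasing $\Sigma_3$ sequence of length $\omega$ consists of such ordinals. Any such sequence is cofinal, so $\cf_3(\alpha)=\omega$. Now apply Corollary \ref{cor:cardinals}.
\end{proof}

\begin{remark}
The condition on $\rho_3$ in Theorem \ref{thm:rmax} does not follow from the other two. Let $\alpha$ be the supremum of the first $\omega$ ordinals $\gamma>\aleph_1^L$ such that $L_\gamma\prec_{\Sigma_2}L_{\aleph_2^L}$. As in the proof of Theorem \ref{thm:example}, we have $\lambda=\alpha$ and $\cf_3(\alpha)=\omega$. In particular, $\rho_2\leq\lambda$. The greatest $\alpha$-cardinal is $\aleph_1^L$, so $\rho_3\neq\alpha$ by Lemma \ref{lem:limit}. Since $L_\alpha$ contains every constructible subset of $\omega$, it follows that $\rho_3=\aleph_1^L$. Hence $\cf_3(\rho_3)>\omega$ and $\rho_3^+=\lambda$, and there is no $r$-maximal set over $\alpha$.
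\end{remark}

\end{document}
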